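# Short proofs that filled Julia sets and Shub's set are computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Answering questions of Milnor and Shub, Braverman and Yampolsky proved that every polynomial filled Julia set is computable, and that so is the closure of $\{(z,c):z\in J(z^2+c)\}$. We give simpler proofs of both theorems. The first rests on Harnack's inequality: if two forward images of a disc overlap, then the disc is close to the filled Julia set. This also gives a single algorithm for all non-parabolic polynomials of a given degree. The second replaces parabolic implosion by the theorems of Montel and Vitali and the maximum principle.

## 1. Introduction

For a polynomial $p$ of degree $D\ge2$, let $K_p$ be the set of points with bounded orbit, and let $J_p=\partial K_p$. For $f_c(z)=z^2+c$ write $K_c$ and $J_c$, and put
$$\mathbb J=\overline{\{(z,c):z\in J_c\}}\subset\mathbb C^2 .$$

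A closed set $X\subset\mathbb R^k$ is *computable* if some Turing machine, given a dyadic point $x$ and $n\in\mathbb N$, always halts, answers $1$ when $\operatorname{dist}(x,X)<2^{-n}$, and answers $0$ when $\operatorname{dist}(x,X)>2\cdot2^{-n}$. If a bound on $X$ is known, running the machine on a finite grid approximates $X$ in the Hausdorff metric. An *oracle* for $p$ supplies its coefficients to any requested precision.

**Theorem A.** *For every polynomial $p$ of degree $D\ge 2$, some machine computes $K_p$ from an oracle for $p$. For each $D$, a single machine does this for all $p$ of degree $D$ without parabolic cycles.*

**Theorem B.** *For every computable real $d>0$, the set $\mathbb J\cap\{|c|\le d\}$ is computable.*

### Previous work

Theorem B and the first sentence of Theorem A are the two main results of Braverman and Yampolsky [BY1]; see also [BY2] and the survey [RY]. The case where $K_p$ has empty interior was proved earlier in [BBY]. The uniformity statement in [BY1] is for degree two and uses two machines, one for the Mandelbrot set and one for its complement. I know of no proofs of the full theorems other than those of Braverman and Yampolsky.

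The proof of Theorem A in [BY1] runs five machines and uses built-in data about the non-repelling cycles. For a Siegel disc it needs a repelling cycle in the same component of $K_p$. It then tests whether the forward images of a pixel separate that cycle from the centre of the disc.

The proof of Theorem B in [BY1] must show that Siegel discs and parabolic basins lie in $\mathbb J$. It uses a perturbation argument for the former and the Douady–Lavaurs theory of parabolic implosion for the latter. Makienko's recent determination of the fibre of $\mathbb J$ over $c=1/4$ [Ma, Theorem 5.1] also uses implosion.

### What is new

1. **One test handles both the Julia set and the Siegel discs** (Lemma 2). It needs no separation test, no information about components of $K_p$, and no built-in data. This gives the stronger uniformity in Theorem A, an effective counterpart of Douady's theorem that $K_p$ varies continuously at non-parabolic $p$ [D2].

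2. **One normal-family argument identifies $\mathbb J$** (Proposition 5). It does not distinguish Siegel from parabolic points, and it uses neither Fatou coordinates nor implosion.

3. **The circle $|c|=d$ is treated** (Section 5). The algorithm in [BY1] tests proximity to $\mathbb J$, and an extra step is needed to pass to $\mathbb J\cap\{|c|\le d\}$. We supply it using Tarski's theorem, which is used nowhere else.

The idea of following the forward images of a pixel comes from [BY1], as do the tests for escape and attraction. The use of Montel's theorem with moving repelling points is standard in stability theory; see [MSS], [DF, §2] and [Ma, Theorem 1.1].

## 2. Background

### Dynamics

Cycles always lie in $\mathbb C$. "Attracting" includes superattracting, and "neutral" means that the multiplier has modulus one. We use four classical facts (see [Mi], [CG]). The first three are also used in [BY1].

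- **(F1)** $J_p$ is completely invariant and is the closure of the set of repelling periodic points.
- **(F2)** (Fatou, Sullivan [S].) The orbit of a point of $K_p\setminus J_p$ converges to an attracting cycle, or converges to a parabolic cycle without landing on it, or enters a Siegel disc.
- **(F3)** (Douady [D1].) There are at most $D-1$ non-repelling cycles.
- **(F4)** The Green function $G=\lim D^{-n}\log^+|p^n|$ is positive and harmonic on $\mathbb C\setminus K_p$, and $G\circ p=D\,G$.

Balls and discs are open. They are called *rational* if the radius and the coordinates of the centre are rational.

Write $p=\sum a_jz^j$ and $R=\max\{1,(2+\sum_{j<D}|a_j|)/|a_D|\}$. Since $|p(z)|\ge2|z|$ for $|z|>R$,
$$z\notin K_p\iff |p^k(z)|>R\ \text{ for some }k. \tag{1}$$

The orbit of $z$ converges to an attracting cycle if and only if
$$p^q(\overline B)\subset B\ \text{ and }\ p^k(z)\in B\quad\text{for some rational disc } B \text{ and some } q\ge1,\ k\ge0. \tag{2}$$
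Indeed, if $p^q(\overline B)\subset B$, then by the Schwarz lemma the iterates of $p^q$ converge on $B$ to an attracting fixed point. Conversely, take a small $B$ containing a point of the cycle, and let $q$ be a large multiple of the period.

### Computation

A condition is *semidecidable* if some machine halts exactly when it holds. Strict inequalities between numbers that we can compute are semidecidable. Semidecidability is preserved by "and", by "or", and by existential quantification over integers or rationals.

**Lemma 1.** *A closed set $X$ is computable if the following conditions on a rational ball $U$ are semidecidable:*
$$\text{(in)}\quad U\cap X\ne\emptyset,\qquad\qquad\text{(out)}\quad\overline U\cap X=\emptyset .$$

*Proof.* Run (in) on $B(x,2\cdot2^{-n})$ and (out) on $B(x,2^{-n})$ in parallel. At least one halts. Answer $1$ if (in) halts first, and $0$ otherwise. ∎

We need two routine observations. Like Lemma 1, they hold uniformly in an oracle.

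**(C1)** Suppose the complement of $X$ is $\bigcup_n\{h_n>0\}$, for uniformly computable continuous functions $h_n$. Then (out) is semidecidable, since by compactness it says that $\min_{\overline U}\max_{n\le N}h_n>0$ for some $N$.

**(C2)** Let $Q$ be a polynomial of known degree $N\ge1$ with leading coefficient $A$. It is semidecidable whether $Q$ has a root in a rational disc $B(x,r)$. Indeed, $|Q(u)/A|$ is the product of the distances from $u$ to the roots. So there is such a root exactly when $|u-x|+|Q(u)/A|^{1/N}<r$ for some rational point $u$.

## 3. Filled Julia sets

For a disc $B$, let $6B$ be the concentric disc with six times the radius.

**Lemma 2.** *If $p^i(B)\cap p^j(B)\neq\emptyset$ for some $0\le i<j$, then $6B$ meets $K_p$.*

*Proof.* Otherwise $G$ is positive and harmonic on $6B$. By Harnack's inequality, its values on $B$ lie between $5/7$ and $7/5$ times its value at the centre. Hence $G(u)/G(v)\le49/25<2$ for all $u,v\in B$. But $p^i(u)=p^j(v)$ gives $G(u)/G(v)=D^{j-i}\ge2$. ∎

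Call a set of the form
$$L(\zeta,b,m)=\{z:|(z-\zeta)^m-b|<|b|\},\qquad \zeta,b\in\mathbb C,\quad m\ge1,$$
a *trap* if some iterate $p^q$, $q\ge1$, maps it into itself. A trap is bounded, so it lies in $K_p$. Taking $m=1$ shows that the discs in (2) are traps. The next lemma is the usual construction of attracting petals [Mi, §10].

**Lemma 3.** *For each parabolic cycle there is a trap that is entered by every orbit converging to the cycle without landing on it. Its parameters can be computed from an oracle for $p$ and finitely many bits of additional data.*

*Proof.* Let $\zeta$ be a point of the cycle. Choose $q$ so that
$$p^q(\zeta+u)=\zeta+u+au^{m+1}+O(u^{m+2}),\qquad a\ne0,\quad m\ge 1.$$
The function $w(z)=-1/(ma(z-\zeta)^m)$ satisfies $w(p^q(z))=w(z)+1+O(z-\zeta)$. So on some punctured neighbourhood of $\zeta$, the map $p^q$ increases $\operatorname{Re}w$ by at least $1/2$.

For a large integer $N$, the set $L=\{z\ne\zeta:\operatorname{Re}w(z)>N\}$ lies in that neighbourhood, and hence $p^q(L)\subset L$. Along a $p^q$-orbit that converges to $\zeta$ without landing on it, $\operatorname{Re}w\to+\infty$, so the orbit enters $L$. The inequality $\operatorname{Re}w>N$ is equivalent to $|1/w-1/(2N)|<1/(2N)$. Thus $L=L(\zeta,b,m)$ with $b=-1/(2Nma)$.

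The additional data are $q$, $m$, $N$, and a rational disc in which $\zeta$ is the only root of $p^q(z)-z$. Applying (C2) to small subdiscs computes $\zeta$. This gives $a=(p^q)^{(m+1)}(\zeta)/(m+1)!$, and then $b$. ∎

Fix one such trap for each parabolic cycle. Call these, together with the discs in (2), the *basic traps*.

**Proposition 4.** *An open set $U$ meets $K_p$ if and only if at least one of the following holds.*

- **(R)** *There are a rational disc $B$ with $6B\subset U$ and integers $0\le i<j$ with $p^i(B)\cap p^j(B)\ne\emptyset$.*
- **(T)** *There are a rational point $x\in U$ and an integer $k\ge0$ such that $p^k(x)$ lies in a trap.*

*The statement remains true if only basic traps are allowed in (T).*

*Proof.* Condition (R) is sufficient by Lemma 2. Condition (T) is sufficient because traps lie in $K_p$.

Conversely, suppose $U$ meets $K_p$. By (F1), (F2) and Lemma 3, some $x\in U$ is periodic, or has an iterate in a Siegel disc, or has an iterate in a basic trap. In the last case (T) holds at a nearby rational point, because traps are open.

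In the first two cases some iterate $y=p^i(x)$ is recurrent: its orbit returns to every neighbourhood of $y$. Take a rational disc $B\ni x$ with $6B\subset U$. The open set $p^i(B)$ contains $y$, so it contains $p^j(x)$ for some $j>i$. This is (R). ∎

**Proof of Theorem A.** We apply Lemma 1. Condition (out) is semidecidable by (1) and (C1). For (in), we use Proposition 4.

The set $\{v\in B:p^j(v)\in p^i(B)\}$ is open. It is therefore nonempty exactly when, for some rational $v\in B$, the polynomial $p^i(z)-p^j(v)$ has a root in $B$. So (R) is semidecidable by (C2).

Condition (T) for the discs in (2) is a search for strict inequalities, since for $B=B(y,r)$ the inclusion $p^q(\overline B)\subset B$ means $\max_{\overline B}|p^q-y|<r$. So far the machine depends only on $D$. This proves the second assertion.

If $p$ has parabolic cycles, there are finitely many by (F3). Build the data of Lemma 3 for each of them into the machine. Membership in each remaining basic trap is then a strict inequality between numbers that we can compute. ∎

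## 4. The set $\mathbb J$

Let $\mathbb K=\{(z,c):z\in K_c\}$. Let $\mathbb A$ be the set of $(z,c)$ such that the $f_c$-orbit of $z$ converges to an attracting cycle. By (1), with $R=2+|c|$, the set $\mathbb K$ is closed. By (2), the set $\mathbb A\subset\mathbb K$ is open.

**Proposition 5.** $\mathbb J=\mathbb K\setminus\mathbb A$.

*Proof.* The set $\mathbb K\setminus\mathbb A$ is closed and contains every $J_c\times\{c\}$, so it contains $\mathbb J$. It remains to take $(z_0,c_0)\in\mathbb K\setminus\mathbb J$ and show that $(z_0,c_0)\in\mathbb A$. Put $g_n(c)=f_c^n(z_0)$.

*Step 1: the orbit of $z_0$ stays bounded for nearby parameters.* Choose a disc $V\ni c_0$ such that $z_0\notin J_c$ for all $c\in V$. After shrinking $V$, the implicit function theorem gives a repelling periodic point $\beta(c)$ of $f_c$ that is holomorphic on $V$. We have $\beta(c)\neq0$, since $0$ is critical.

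Both $\beta(c)$ and $-\beta(c)$ lie in $J_c$, and $g_n(c)$ does not. So the holomorphic functions $g_n/\beta$ omit $1$ and $-1$, and they form a normal family by Montel's theorem. They are bounded at $c_0$. Hence $(g_n)$ is locally uniformly bounded on $V$. In particular, $z_0\in K_c\setminus J_c$ for all $c\in V$.

*Step 2: some $c_1\in V$ has no neutral cycle.* Fix $q\ge1$. List the roots $x_s$ of the monic polynomial $f_c^q(z)-z$ with multiplicity, and put $\lambda_s=(f_c^q)'(x_s)$. The product
$$\prod_{s,t}\bigl(1-\lambda_s\overline{\lambda_t}\bigr)$$
is symmetric in the $x_s$ and, separately, in the $\overline{x_t}$. It is therefore a polynomial in $c$ and $\bar c$. It is nonzero at $c=0$, where every $\lambda_s$ is $0$ or $2^q$, so its zero set has area zero. It vanishes whenever $f_c$ has a neutral cycle of period $q$. Choose $c_1\in V$ outside these zero sets for all $q$.

*Step 3: attraction spreads from $c_1$ to all of $V$.* By Step 1 and (F2), $(z_0,c_1)\in\mathbb A$. So (2) holds at $(z_0,c_1)$ for some $B,q,k$, and it holds with the same $B,q,k$ for all $c$ near $c_1$. For these $c$, the sequence $g_{k+nq}(c)$ converges as $n\to\infty$. By Vitali's theorem it converges on all of $V$ to a holomorphic function $\alpha$, and $f_c^q(\alpha(c))=\alpha(c)$.

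An orbit can converge to a repelling fixed point only by landing on it. Since $z_0\notin J_c$, the point $\alpha(c)$ is never repelling. Thus the holomorphic function $\lambda(c)=(f_c^q)'(\alpha(c))$ satisfies $|\lambda|\le1$ on $V$, and $|\lambda(c_1)|<1$. By the maximum principle, $|\lambda(c_0)|<1$. Hence $(z_0,c_0)\in\mathbb A$. ∎

This already answers Shub's question.

**Corollary 6.** *The closed set $\mathbb J$ is computable.*

*Proof.* By Proposition 5, the complement of $\mathbb J$ is the union of the open sets described by (1) and (2). So (out) is semidecidable by (C1).

For (in), it suffices to treat products $U\times V$ of rational discs, since a rational ball is an effective union of such products. By (F1) and the persistence of repelling points, $U\times V$ meets $\mathbb J$ exactly when $U$ contains a repelling periodic point of $f_c$ for some rational $c\in V$. Using (C2), search for such a $c$, an integer $s\ge1$, and a rational disc $B\subset U$ that contains a root of $f_c^s(z)-z$ and satisfies $\min_{\overline B}|(f_c^s)'|>1$. ∎

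## 5. Cutting off at $|c|=d$

Put $X_d=\mathbb J\cap\{|c|\le d\}$. This set is compact, since $|z|\le 2+d$ on it.

Theorem B is not a formal consequence of Corollary 6, because a point of $X_d$ may be approached by Julia sets only from the side $|c|>d$. For example, if $|c|\le1/4$, then $f_c$ maps the disc $|z|<1/2$ into itself, so $J_c$ misses this disc. Yet $(0,1/4)\in X_{1/4}$ by Proposition 5, because the orbit of $0$ under $f_{1/4}$ converges to the parabolic point $1/2$.

To detect such points, we combine Proposition 4 with the following theorem.

**Tarski's theorem** [T]. *There is an algorithm that converts any first-order formula over the ordered field $\mathbb R$, with rational coefficients, into an equivalent Boolean combination of sign conditions on rational polynomials in its free variables.*

Consequently, for a fixed computable $d$, one machine decides whether a given formula $\varphi(t)$ holds at $t=d$. It only needs to find the sign of $P(d)$ for $P\in\mathbb Q[t]$. If $d$ is transcendental, then $P(d)=0$ exactly when $P=0$. If $d$ is algebraic, then $P(d)=0$ exactly when the minimal polynomial of $d$ divides $P$. Build the appropriate test into the machine. When $P(d)\ne0$, its sign is found by approximating $d$.

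**Proof of Theorem B.** Condition (out) is semidecidable as in Corollary 6, after adding $\{|c|>d\}$ to the list of open sets.

For (in), consider the fibre of $\mathbb J=\mathbb K\setminus\mathbb A$ over $c$. If $f_c$ has no neutral cycle, the fibre is $J_c$ by (F2). If $f_c$ has a neutral cycle, then it has no attracting cycle by (F3), and the fibre is $K_c$.

By (F1) and Proposition 4, a product $U\times V$ of rational discs therefore meets $X_d$ if and only if there are an integer $s\ge1$ and points $c\in V$, $y\in\mathbb C$ such that $|c|\le d$, $f_c^s(y)=y$, and either

- $|(f_c^s)'(y)|>1$ and $y\in U$; or
- $|(f_c^s)'(y)|=1$, and (R) or (T) holds for $f_c$ and $U$.

Fix the discrete data in this statement: the integer $s$, the data $B,i,j$ of (R), the data $x,k$ of (T), and the integers $m,q$ in the definition of a trap. What remains is a first-order formula in $d$, once complex variables are split into real and imaginary parts. Explicitly, (R) becomes
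$$\exists u,v\in B:\quad f_c^i(u)=f_c^j(v),$$
and (T) becomes
$$\exists\zeta,b:\quad f_c^k(x)\in L(\zeta,b,m)\ \text{ and }\ \forall z\,\bigl[z\in L(\zeta,b,m)\Rightarrow f_c^q(z)\in L(\zeta,b,m)\bigr].$$

Enumerate the discrete data, decide each formula, and halt when one is true. This semidecides (in), and Lemma 1 completes the proof. ∎
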